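\documentclass{iopart}
\usepackage{iopams}
\usepackage{cite}
\begin{document}

\title[Duality between optimal refrigerators and heat engines]{Exact duality between optimal refrigerators and heat engines, and universality of the coefficient of performance beyond tight coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\chi$-criterion of a refrigerator is the product of its coefficient of performance (COP) and its cooling power. We prove that a refrigerator at maximum $\chi$ between temperatures $T_c<T_h$, with COP $\varepsilon_\ast$, has the same entropy fluxes as a heat engine at maximum power between $T_c(1+2/\varepsilon_\ast)$ and $T_h$, whose efficiency is $1/(\varepsilon_\ast+2)$. This duality holds at any temperature difference and needs no constitutive relation. For many standard models the engine is the same device. The duality maps the Curzon--Ahlborn efficiency to the Yan--Chen COP and the engine bounds to the refrigerator bounds. It also gives the correction to the known law $\varepsilon_\ast\simeq\sqrt{\varepsilon_C}$, where $\varepsilon_C$ is the Carnot COP. We then derive the large-$\varepsilon_C$ law for smooth nonlinear devices without tight coupling or Onsager reciprocity, with a condition under which it describes the global optimum. For left--right symmetric, reciprocal devices it reads $\varepsilon_\ast\simeq[\varepsilon_C\,ZT/(ZT+2)]^{1/2}$, where $ZT$ is the figure of merit. Without reciprocity, the largest value that the second law allows under this symmetry is $\sqrt{2\varepsilon_C}$.
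\end{abstract}

\section{Introduction}

Finite-time thermodynamics asks how efficient a heat engine is when it delivers maximum power. Endoreversible engines give $\eta_{CA}=1-\sqrt{1-\eta_C}$, where $\eta_C$ is the Carnot efficiency \cite{CA}. Other models give different functions of $\eta_C$ \cite{SS,Tu08,ELVdot}, but share some features. Tight coupling fixes the linear term at $\eta_C/2$ \cite{VdB}, and left--right symmetry then fixes the quadratic term at $\eta_C^2/8$ \cite{ELV}. More general conditions for this term are given in \cite{ST15,Izumida26}. Low-dissipation engines lie between $\eta_C/2$ and $\eta_C/(2-\eta_C)$ \cite{EKLV}. The linear term changes when the coupling is not tight or time-reversal symmetry is broken \cite{BSC}.

For refrigerators, a common target is the product $\chi$ of the coefficient of performance (COP) and the cooling power \cite{YC,deTomas}. Endoreversible and symmetric low-dissipation refrigerators have the COP $\varepsilon_{CY}=\sqrt{1+\varepsilon_C}-1$ at maximum $\chi$, where $\varepsilon_C=T_c/(T_h-T_c)$. General low-dissipation refrigerators lie between $0$ and $(\sqrt{9+8\varepsilon_C}-3)/2$ \cite{Wang}. Sheng and Tu showed that tight and symmetric coupling leads to the COP $\sqrt{\varepsilon_C}$ at large $\varepsilon_C$, first for a linear constitutive relation \cite{ST13} and then for nonlinear ones \cite{ST14}. Izumida \emph{et al} solved a minimally nonlinear model for tight coupling and studied it numerically otherwise \cite{Izumida13}. Several microscopic and phenomenological models have been optimized individually \cite{AHM,SYT,SPJ,Johal}.

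These two lists of results look alike, and $\sqrt{\varepsilon_C}$ was proposed in \cite{ST13} as the counterpart of $\eta_C/2+\eta_C^2/8$. To our knowledge, however, the two lists have always come from separate optimizations, and the role of $\chi$ as a counterpart of power has been disputed \cite{Apertet}. Moreover, the model-independent square-root law has been derived only for tight coupling, and only from a stationarity condition. This paper has two aims. The first is to replace the analogy by an exact relation, equation~(\ref{dual}), valid at all temperatures. The second is to obtain the asymptotic COP at the global optimum without tight coupling, linearity or reciprocity, equation~(\ref{law}).

\section{Generic model and its entropy fluxes}

Consider a device with two thermal contacts, attached to baths at temperatures $T_1$ and $T_2$. It runs steadily or periodically. Heat and work are counted per unit time, and $k_B=1$. The device takes in heat $T_1x$ through contact 1 and gives out heat $T_2y$ through contact 2. The second law requires $y\geq x$. We call the pair of entropy fluxes $(x,y)$ a \emph{state}. Let $\Omega$ be the nonempty set of states with $x>0$ that the admissible controls can produce. We assume nothing about the smoothness or convexity of $\Omega$.

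For a refrigerator, $T_1=T_c$ and $T_2=T_h>T_c$. The cooling power, input power, COP and $\chi$-criterion are
\begin{equation}
Q=T_cx,\qquad W=T_hy-T_cx>0,\qquad \varepsilon=Q/W,\qquad \chi=Q^2/W. \label{ref}
\end{equation}
Throughout, $\varepsilon_\ast$ denotes the COP at any global maximum of $\chi$.

The \emph{dual engine} has the same set $\Omega$, with $T_1=T'>T_h$ and $T_2=T_h$. Its output power, efficiency and Carnot efficiency are
\begin{equation}
P=T'x-T_hy,\qquad \eta=P/(T'x),\qquad \eta_C'=1-T_h/T'. \label{eng}
\end{equation}
We write $P_{\max}(T')=\sup_\Omega P$. States with $x\leq0$ cannot give $P>0$, so leaving them out loses nothing.

We call a device \emph{scale-free} if $\Omega$ does not depend on the temperatures. Its dual engine is then the same device, with contact 1 moved to a bath hotter than $T_h$. Three standard classes have this property.

(a) An endoreversible device with Newtonian conductances $K_1,K_2$ and internal temperatures $\theta_1,\theta_2$ has $x=K_1(1-\theta_1/T_1)$ and $y=K_2(\theta_2/T_2-1)$. The condition $T_1x/\theta_1=T_2y/\theta_2$ becomes $1/x-1/y=1/K_1+1/K_2$.

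(b) A low-dissipation cycle with constants $\Delta S,\Sigma_1,\Sigma_2$ and adjustable contact times $t_1,t_2$ has $x=(\Delta S-\Sigma_1/t_1)/(t_1+t_2)$ and $y=(\Delta S+\Sigma_2/t_2)/(t_1+t_2)$.

(c) Consider an ergodic Markov jump device whose rates $k^{(i)}_{mn}$ for jumps $n\to m$ through contact $i$ obey local detailed balance. The entropy flux into bath $i$ is the time average of $\sum_{m\neq n}k^{(i)}_{mn}p_n\ln(k^{(i)}_{mn}/k^{(i)}_{nm})$, where $p_n$ is the stationary or periodic distribution. Thus $x$ and $y$ depend on the rates alone, and the device is scale-free whenever the admissible rate protocols are the same at all temperatures. Examples are the fully optimized Feynman ratchet \cite{Tu08} and quantum dot \cite{ELVdot}. So is any multilevel system with freely driven energies and Glauber rates that touches one bath at a time, at any driving speed.

For a Markov device that is not scale-free, the dual engine has the same rates, and every heat quantum exchanged through contact 1 is multiplied by $T'/T_c$.

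\section{Duality between maximum $\chi$ and maximum power}

Our first result is the following. \emph{For every $\Omega$ and all $T_c<T_h$,}
\begin{equation}
\sup_\Omega\chi=\sup_{T'>T_h}\left(\frac{2T_c}{T'-T_c}\right)^2P_{\max}(T'). \label{dual}
\end{equation}
\emph{A state maximizes $\chi$ if and only if it maximizes $P$ at a temperature $T'$ that attains the right-hand side. Its COP $\varepsilon_\ast$ and its efficiency $\eta_\ast$ as an engine then satisfy}
\begin{equation}
T'=T_c\left(1+\frac{2}{\varepsilon_\ast}\right),\qquad \eta_\ast=\frac{1}{\varepsilon_\ast+2}. \label{dict}
\end{equation}

The proof starts by completing a square, a standard step in fractional programming \cite{ShenYu}. For a state in $\Omega$ and a number $u>0$, let $\Phi=2uQ-u^2W$. By (\ref{ref}), this can be written in two ways:
\begin{equation}
\Phi=\chi-W(u-\varepsilon)^2=u^2\left[T_c(1+2/u)\,x-T_hy\right]. \label{square}
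\end{equation}
Maximizing the first form over $u$ gives $\chi$, attained only at $u=\varepsilon$. Maximizing the second form over $\Omega$ gives $u^2P_{\max}(T')$, with $T'=T_c(1+2/u)$. The two suprema may be taken in either order. Values $T'\leq T_h$ can be dropped, because they give $\Phi\leq0$ whereas $\sup\chi>0$. This proves (\ref{dual}).

A state and a number $u$ jointly maximize $\Phi$ exactly when the state maximizes $\chi$ and $u=\varepsilon$. Equally, they do so exactly when $T'$ attains (\ref{dual}) and the state maximizes $P$ at $T'$. This proves the equivalence and the first relation in (\ref{dict}). Finally, $T_hy/(T_cx)=1+1/\varepsilon_\ast$, so $\eta_\ast=1-(1+1/\varepsilon_\ast)/(1+2/\varepsilon_\ast)=1/(\varepsilon_\ast+2)$. The proof is complete.

Geometrically, one draws the steepest line from the point $(T_c,0)$ to the graph of $\sqrt{P_{\max}(T')}$. The point of contact gives the optimal state, and the slope is $\sqrt{\chi_{\max}}/(2T_c)$. A state-independent heat leak $Q_L$ only adds $-2uQ_L$ to the last expression in (\ref{square}). The optimal state of such a leaky refrigerator therefore still maximizes $P$ at $T'=T_c(1+2/\varepsilon_\ast)$. We set $Q_L=0$ until section~\ref{general}.

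We now eliminate $T'$. From $1-\eta_C'=(1+1/\varepsilon_C)/(1+2/\varepsilon_\ast)$ we obtain $\eta_C'(\varepsilon_\ast+2)=2-\varepsilon_\ast/\varepsilon_C$. Together with (\ref{dict}), this gives the exact identity
\begin{equation}
\frac{\varepsilon_\ast(\varepsilon_\ast+2)}{\varepsilon_C}=\frac{2\eta_\ast-\eta_C'}{\eta_\ast^2}. \label{master}
\end{equation}
Any formula for the efficiency at maximum power of the dual engine thus places the optimal refrigerator on the curve
\begin{equation}
\varepsilon_\ast=\frac{1-2\eta_\ast}{\eta_\ast},\qquad \varepsilon_C=\frac{1-2\eta_\ast}{2\eta_\ast-\eta_C'},
\end{equation}
parametrized by $\eta_C'$. If several points of the curve have the same $\varepsilon_C$, equation~(\ref{dual}) selects among them.

The left side of (\ref{master}) equals $1$ at $\varepsilon_\ast=\varepsilon_{CY}$. The right side equals $1$ at $\eta_\ast=\eta_{CA}(\eta_C')$. Each side exceeds $1$ exactly when $\varepsilon_\ast$ or $\eta_\ast$ exceeds that value, so
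\begin{equation}
\mathrm{sgn}\,(\varepsilon_\ast-\varepsilon_{CY})=\mathrm{sgn}\,[\eta_\ast-\eta_{CA}(\eta_C')]. \label{sign}
\end{equation}
In particular, the Yan--Chen COP is a consequence of the Curzon--Ahlborn efficiency.

Bounds are transferred in the same way. For $0<\gamma\leq1$, the inequality $\eta_\ast\leq\eta_C'/(2-\gamma\eta_C')$ says that the right side of (\ref{master}) is at most $2\gamma/(1+\gamma\eta_\ast)$. Hence
\begin{equation}
\eta_\ast\leq\frac{\eta_C'}{2-\gamma\eta_C'}\quad\Longleftrightarrow\quad \varepsilon_\ast(\varepsilon_\ast+2+\gamma)\leq2\gamma\varepsilon_C. \label{bounds}
\end{equation}
The same holds with both inequalities reversed. At $\gamma=1$ the right-hand inequality is $\varepsilon_\ast\leq(\sqrt{9+8\varepsilon_C}-3)/2$, while $\eta_\ast>\eta_C'/2$ corresponds to $\varepsilon_\ast>0$.

Sheng and Tu asked why both pairs of low-dissipation bounds reappear in their linear model \cite{ST13}, and later mapped the low-dissipation engine onto a refined version of it \cite{ST14}. Equation~(\ref{bounds}) explains why the two pairs come together. Any family of sets $\Omega$ that obeys the engine bounds of \cite{EKLV} at all temperatures also obeys the refrigerator bounds of \cite{Wang}.

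\section{Universality of COP at maximum $\chi$ for scale-free refrigerators}

For a scale-free device the maximum-power states depend only on $\eta_C'$. Suppose that their efficiency has the expansion
\begin{equation}
\eta_\ast=\eta_C'/2+c_2\eta_C'^2+c_3\eta_C'^3+\mathcal{O}(\eta_C'^4),\qquad c_2>0, \label{series}
\end{equation}
and that $\varepsilon_\ast\to\infty$ as $\varepsilon_C\to\infty$. We show that
\begin{equation}
\varepsilon_\ast=\sqrt{8c_2\varepsilon_C}+\frac{c_3}{c_2}-4c_2-1+\mathcal{O}(\varepsilon_C^{-1/2}). \label{next}
\end{equation}

Both sides of (\ref{master}) are positive, so $\eta_C'<2\eta_\ast=2/(\varepsilon_\ast+2)\to0$. Then (\ref{series}) gives $\eta_C'=2/\varepsilon_\ast+\mathcal{O}(\varepsilon_\ast^{-2})$. It also shows that the right side of (\ref{master}) is $8c_2+(8c_3-32c_2^2)\eta_C'+\mathcal{O}(\eta_C'^2)$. Taking the square root of (\ref{master}), we find
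\begin{equation}
\varepsilon_\ast+1+\mathcal{O}(\varepsilon_\ast^{-1})=\sqrt{8c_2\varepsilon_C}\left[1+\frac{c_3/c_2-4c_2}{\varepsilon_\ast}+\mathcal{O}(\varepsilon_\ast^{-2})\right].
\end{equation}
Hence $\sqrt{8c_2\varepsilon_C}=\varepsilon_\ast+\mathcal{O}(1)$, and (\ref{next}) follows.

Thus $\varepsilon_\ast\simeq\sqrt{\varepsilon_C}$ holds exactly when $c_2=1/8$. In that case $\varepsilon_\ast=\sqrt{\varepsilon_C}+8c_3-3/2+\mathcal{O}(\varepsilon_C^{-1/2})$. As a check, the value $c_3=1/16$ of $\eta_{CA}$ gives the constant $-1$ of $\varepsilon_{CY}$.

The hypothesis $\varepsilon_\ast\to\infty$ can be tested directly on $\Omega$. Suppose that $S=\sup_\Omega x^2/(y-x)$ is finite. Suppose also that, for every $r>0$, the supremum over the states with $y\geq(1+r)x$ is smaller than $S$. With $\eta_C=1-T_c/T_h$, we have
\begin{equation}
\frac{T_h}{T_c^2}\,\chi=\frac{x^2}{y-x+\eta_Cx},\qquad \frac{1}{\varepsilon}=\frac{T_h}{T_c}\left(\frac{y-x}{x}+\eta_C\right).
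\end{equation}
The supremum of the first quantity increases to $S$ as $\eta_C\to0$. The optimal states therefore have $y/x\to1$, and so $\varepsilon_\ast\to\infty$.

As an example, take the single-level quantum dot of \cite{ELVdot}. Its states are $(x,y)=(aJ,bJ)$ with $J=\Gamma[f(a)-f(b)]$. Here $\Gamma$ is a rate, $f(a)=1/(\rme^a+1)$, and the scaled energies $a,b$ are free. By particle--hole symmetry we may take $0<a<b$. Then
\begin{equation}
x^2/(y-x)=\Gamma a^2[f(a)-f(b)]/(b-a).
\end{equation}
Since $f$ is strictly convex for $a>0$, this decreases with $b$, and $S=\Gamma\max_{a>0} a^2|f'(a)|$. For $b\geq(1+r)a$ it is at most $\Gamma a[f(a)-f(a+ra)]/r$. This continuous function is everywhere below $S$ and vanishes as $a\to0$ and $a\to\infty$, so the test is passed.

Reference \cite{ELVdot} gives (\ref{series}) with $c_2=1/8$ and $c_3=[7+\mathrm{csch}^2(a_0/2)]/96$, where $a_0\approx2.39936$ solves $a_0=2\coth(a_0/2)$. Since $\mathrm{csch}^2(a_0/2)=a_0^2/4-1$, we obtain
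\begin{equation}
\varepsilon_\ast=\sqrt{\varepsilon_C}-1+a_0^2/48+\mathcal{O}(\varepsilon_C^{-1/2}).
\end{equation}

\section{Universality of COP at maximum $\chi$ beyond tight coupling}\label{general}

We now consider devices that need not be scale-free, and we allow heat leaks and broken time-reversal symmetry. Fix $T_c=1$ and $T_h=1+\delta$, so that $\delta=1/\varepsilon_C$. The controls are a force $F$ and any finite number of internal parameters $\lambda$, with $(F,\lambda)$ in a compact set $D$. The input power is $W=FJ$, where $J$ is the flux conjugate to $F$.

We assume that $J$ and $Q$ are smooth in $(F,\lambda,\delta)$ on a neighbourhood of $D$ for small $\delta\geq0$. There they vanish at $F=\delta=0$ and obey the second law, $W\geq\delta Q$. We set $\chi=0$ where $Q\leq0$. For $\delta>0$ we have $\chi\leq Q/\delta$ wherever $Q>0$, so $\chi$ is continuous and attains its maximum. Taylor expansion gives
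\begin{eqnarray}
J=L_{11}F-L_{12}\delta+M_1F^2+\mathcal{O}(|F|^3+|F|\delta+\delta^2), \label{J}\\
Q=L_{21}F-L_{22}\delta+M_2F^2+\mathcal{O}(|F|^3+|F|\delta+\delta^2), \label{Q}
\end{eqnarray}
uniformly in $\lambda$, with coefficients that depend smoothly on $\lambda$. At quadratic order the second law gives
\begin{equation}
4L_{11}L_{22}\geq(L_{12}+L_{21})^2. \label{second}
\end{equation}
We make two non-degeneracy assumptions.

(A) $L_{11}>0$, and $W>0$ for $F\neq0$ at $\delta=0$.

(B) On the section $F=0$ of $D$, the power factor $\Pi(\lambda)=L_{21}^2/L_{11}$ has a unique maximum $\Pi_0>0$. It lies at an interior point $(0,\lambda_0)$ of $D$.

Define
\begin{equation}
\alpha=\frac{L_{21}M_1}{L_{11}^2}-\frac{2M_2}{L_{11}},\qquad g=\frac{2L_{11}L_{22}-L_{12}L_{21}}{L_{21}^2}. \label{ag}
\end{equation}
By (\ref{second}), $g\geq(1+L_{12}^2/L_{21}^2)/2\geq1/2$. For $F\neq0$, let $\chi_0(F,\lambda)$ be the value of $\chi$ at $\delta=0$.

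Our second result is the following. \emph{If $\chi_0<\Pi_0$ at all points of $D$ with $F\neq0$, and $\alpha(\lambda_0)>0$, then}
\begin{equation}
\lim_{\varepsilon_C\to\infty}\frac{\varepsilon_\ast^2}{\varepsilon_C}=\frac{\alpha(\lambda_0)}{g(\lambda_0)}. \label{law}
\end{equation}
\emph{If instead $\chi_0>\Pi_0$ somewhere in $D$, then $\varepsilon_\ast$ stays bounded as $\varepsilon_C\to\infty$.}

We first locate the maximum. Choose the sign of $F$ so that $L_{21}(\lambda_0)>0$. Take any sequence $\delta\to0$ and corresponding maximizers. Pass to a subsequence along which $(F,\lambda)\to(\bar F,\bar\lambda)$, $\chi\to\bar\chi\in[0,\infty]$, and $F/\delta$ has a finite or infinite limit. The trial point $(\sqrt\delta,\lambda_0)$ shows that $\bar\chi\geq\Pi_0$. There are three cases.

(i) If $\bar F\neq0$, then $\bar\chi=\chi_0(\bar F,\bar\lambda)$, and $\varepsilon_\ast$ has a finite limit by (A).

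(ii) If $\bar F=0$ and $\delta/F\to0$, then (\ref{J}) and (\ref{Q}) give $\bar\chi=\Pi(\bar\lambda)$. By (B), $\bar\lambda=\lambda_0$ and $\bar\chi=\Pi_0$.

(iii) If $F/\delta\to s$ is finite, then $Q/\delta\to\bar Q=L_{21}s-L_{22}$ and $W/\delta^2\to\bar W=s(L_{11}s-L_{12})$. The inequalities $\chi\leq Q/\delta$ and $W\geq\delta Q$ give $\bar W\geq\bar Q\geq\bar\chi>0$. Put $z=\bar Q/\bar W\in(0,1]$ and $v=zs$. Then
\begin{eqnarray}
\bar\chi&=2z\bar Q-z^2\bar W=(2L_{21}+zL_{12})v-L_{11}v^2-2zL_{22}\nonumber\\
&\leq\Pi(\bar\lambda)+\frac{z}{L_{11}}\left(L_{12}L_{21}+\frac{z}{4}L_{12}^2-2L_{11}L_{22}\right)\nonumber\\
&\leq(1-z/2)\,\Pi(\bar\lambda)<\Pi_0 .
\end{eqnarray}
The second line follows by maximizing over $v$, and the third uses (\ref{second}) and $z\leq1$. This contradicts $\bar\chi\geq\Pi_0$, so case (iii) never occurs.

If $\chi_0>\Pi_0$ at some point, using that point as a trial gives $\bar\chi>\Pi_0$. Only case (i) remains. Since the original sequence was arbitrary, $\varepsilon_\ast$ is bounded.

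If $\chi_0<\Pi_0$ everywhere, only case (ii) remains, and $Q>0$ forces $F>0$. For $\lambda$ near $\lambda_0$ and small positive $F$ and $\delta/F$, equations (\ref{J}) and (\ref{Q}) give uniformly
\begin{equation}
\chi=\Pi(\lambda)\left[1-AF-B\delta/F+\mathcal{O}(F^2+\delta^2/F^2)\right], \label{expand}
\end{equation}
where $A=\alpha L_{11}/L_{21}$ and $B=gL_{21}/L_{11}$ are positive. Compare the maximizer $(F,\lambda)$ with $(F_0,\lambda)$, where $F_0=\sqrt{B\delta/A}$. By (B) this point is in $D$ for small $\delta$. The remainder in (\ref{expand}) is $o(F+\delta/F)$, so the comparison gives
\begin{equation}
AF+B\delta/F\leq2\sqrt{AB\delta}\,[1+o(1)].
\end{equation}
This says that $F/F_0+F_0/F\leq2+o(1)$, whence $F/F_0\to1$. Since $\varepsilon_\ast=[1+o(1)]L_{21}/(L_{11}F)$, we arrive at $\varepsilon_\ast^2\delta\to(L_{21}/L_{11})^2A/B=\alpha/g$. This proves (\ref{law}).

The optimal force is of order $\sqrt\delta$. A heat leak, which is of order $\delta$, therefore changes the prefactor but not the exponent. If $\Pi$ has several maxima, all interior and with $\alpha>0$, the same proof shows that every limit point of $\varepsilon_\ast^2/\varepsilon_C$ equals $\alpha/g$ at one of them.

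We turn to special cases, assuming $\chi_0<\Pi_0$. Left--right symmetry means that, at $\delta=0$, reversing $F$ exchanges the roles of the baths:
\begin{equation}
J(-F)=-J(F),\qquad Q(-F)=-Q(F)-W(F).
\end{equation}
This gives $M_1=0$ and $M_2=-L_{11}/2$, so $\alpha=1$. If also $L_{12}=L_{21}$, introduce the degree of coupling $q^2=L_{12}^2/(L_{11}L_{22})$ and the figure of merit $ZT=q^2/(1-q^2)$, both at $\lambda_0$. Then $g=(2-q^2)/q^2$, and
\begin{equation}
\varepsilon_\ast\simeq\sqrt{\frac{q^2}{2-q^2}\,\varepsilon_C}=\sqrt{\frac{ZT}{ZT+2}\,\varepsilon_C}. \label{ZT}
\end{equation}
The law of \cite{ST13,ST14} is the case $q^2=1$, and it is the upper limit for symmetric reciprocal devices. For the minimally nonlinear model of \cite{Izumida13}, with dissipation constants $\gamma_c$ and $\gamma_h$, one finds $\alpha=2\gamma_c/(\gamma_c+\gamma_h)$. Equation~(\ref{law}) then gives the asymptotic COP for the case $0<q^2<1$, which was treated numerically there.

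Without reciprocity, $g\geq1/2$ limits symmetric devices to
\begin{equation}
\lim_{\varepsilon_C\to\infty}\varepsilon_\ast/\sqrt{\varepsilon_C}\leq\sqrt2 . \label{sqrt2}
\end{equation}
This constant cannot be lowered under our assumptions. The symmetric model $J=F$, $Q=F-F^2/2-\delta/4$ on $|F|\leq1$ has $W-\delta Q=(F-\delta/2)^2+\delta F^2/2\geq0$. It also has $\chi_0=(1-F/2)^2<\Pi_0=1$ for $F>0$, and $g=1/2$.

The global condition $\chi_0<\Pi_0$ does not follow from symmetry and tight coupling. On $|F|\leq20$, take
\begin{equation}
Q=(10-F/2)J,\qquad J=2\sinh\left[\frac{F-\delta(10-F/2)}{2(1+\delta)}\right].
\end{equation}
This device is symmetric and tightly coupled, and it obeys the second law. But $\Pi_0=100$, whereas $\chi_0(16)=(\sinh8)/2>700$. Its COP at the global maximum of $\chi$ therefore stays bounded.

The condition does hold for all coherent two-terminal conductors. Let $\mathcal{T}(E)\geq0$ be a bounded, bias-independent transmission function that does not vanish almost everywhere. Let both chemical potentials range over a compact interval, and assume (B). With $F=\mu_c-\mu_h$, $\lambda=(\mu_c+\mu_h)/2$ and the Fermi functions $f_c,f_h$ of the leads,
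\begin{equation}
J=\int\mathcal{T}\,(f_c-f_h)\,\rmd E,\qquad Q=\int\mathcal{T}\,(E-\mu_c)(f_c-f_h)\,\rmd E .
\end{equation}
This device is left--right symmetric. Put $I_n(\mu)=-\int\mathcal{T}(E)(E-\mu)^nf'(E-\mu)\,\rmd E$. Then $L_{11}=I_0>0$, $L_{12}=L_{21}=I_1$ and $L_{22}=I_2$. At $\delta=0$,
\begin{equation}
J=\int_{\mu_h}^{\mu_c}I_0\,\rmd\mu,\qquad Q=\int_{\mu_h}^{\mu_c}\left[I_1-(\mu_c-\mu)I_0\right]\rmd\mu .
\end{equation}
Thus (A) holds, and the second term lowers $Q$ for either sign of $F$. If $Q>0$, the Cauchy--Schwarz inequality on the interval between $\mu_h$ and $\mu_c$ gives
\begin{equation}
Q^2<\left(\int|I_1|\,\rmd\mu\right)^2\leq\int I_0\,\rmd\mu\int\frac{I_1^2}{I_0}\,\rmd\mu\leq|J|\,|F|\,\Pi_0=W\Pi_0 .
\end{equation}
Hence $\chi_0<\Pi_0$, and (\ref{ZT}) describes the global optimum whatever the shape of $\mathcal{T}$.

\section{Relation to efficiency at maximum power for general heat engines}

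Both factors in (\ref{law}) can be read from engine data. In linear response, the output $-FJ$ is largest at $F=L_{12}\delta/(2L_{11})$. The efficiency there is $\eta_CL_{12}^2/[2(2L_{11}L_{22}-L_{12}L_{21})]$, as found in \cite{BSC}. So $1/(2g)$ is the linear coefficient of the efficiency at maximum power for the \emph{transposed} Onsager matrix, which describes the time-reversed device.

For $\alpha$, consider a tightly coupled device, $Q=\xi J$ with a smooth function $\xi(F,\lambda,\delta)$, that satisfies (A) and (B). Run it backwards as an engine between the same two baths. Heat now flows from contact 2 to contact 1, opposite to the flow in the dual engine. We show that its efficiency at maximum power is
\begin{equation}
\tilde\eta_\ast=\eta_C/2+\tilde c_2\eta_C^2+o(\eta_C^2),\qquad \tilde c_2=[2-\alpha(\lambda_0)]/8. \label{back}
\end{equation}

Tight coupling gives $L_{11}L_{22}=L_{12}L_{21}$. Then (\ref{second}) forces $L_{12}=L_{21}$, so $g=1$. By (A) and compactness, positive output requires $F\to0$ as $\delta\to0$, and (\ref{J}) then requires $F=\mathcal{O}(\delta)$. The largest output at given $\lambda$ is thus at most $\Pi(\lambda)\delta^2/4+\mathcal{O}(\delta^3)$, with equality at $\lambda_0$. Hence the optimal $\lambda$ tends to $\lambda_0$.

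Near $(0,\lambda_0)$ we have $\xi\neq0$, and we use $w=F/\xi$ as a coordinate in place of $F$. Then $W=wQ$, and the second law reads $(w-\delta)Q\geq0$. So $Q$ vanishes at $w=\delta$, and $Q=(w-\delta)G(w,\lambda,\delta)$ with $G$ smooth. At $\delta=0$ and small $w>0$ we have $G=\chi_0$. Equation~(\ref{expand}) therefore gives $G=\Pi$ and $\partial_w\ln G=-\alpha$ at $w=\delta=0$. The output $w(\delta-w)G$ is stationary when $\delta-2w=w(\delta-w)[\alpha+o(1)]$, that is,
\begin{equation}
w=\delta/2-\alpha\delta^2/8+o(\delta^2).
\end{equation}
The efficiency is $w/(1+w)$, and $\delta=\eta_C/(1-\eta_C)$. Substitution yields (\ref{back}).

Under the hypotheses of (\ref{law}), every tightly coupled device therefore obeys
\begin{equation}
\lim_{\varepsilon_C\to\infty}\varepsilon_\ast^2/\varepsilon_C+8\tilde c_2=2 .
\end{equation}
It has the COP $\sqrt{\varepsilon_C}$ if and only if it has the efficiency $\eta_C/2+\eta_C^2/8$, whether or not it is symmetric or scale-free. The linear model of \cite{ST13}, with weights $s_h+s_c=1$, is the case $\alpha=2s_h$, $\tilde c_2=s_c/4$.

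\section{Conclusion and discussion}

Equation~(\ref{dual}) reduces the maximization of $\chi$ to the maximization of power at any temperature difference. Through the identity (\ref{master}), formulas and bounds for the dual engine become formulas and bounds for the refrigerator. For scale-free devices, the cubic coefficient of the efficiency fixes the constant term of the COP. At small temperature difference, equation~(\ref{law}) extends the square-root law to nonlinear, leaky and non-reciprocal devices. It separates the effect of the quadratic response, $\alpha$, from that of the Onsager matrix, $g$.

Some limits remain. The dual engine is in general a different device when the refrigerator is not scale-free, so (\ref{next}) should not then be used with the engine data of the original device. We have not treated the borderline cases in which $\alpha(\lambda_0)=0$, or in which $\chi_0$ reaches $\Pi_0$ at nonzero force without exceeding it. Finally, the model that attains (\ref{sqrt2}) is phenomenological. Whether a microscopic device can reach that bound is left open.

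\end{document}
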